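\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\title[A short proof of the Misiurewicz--Roth theorem]{A short proof of
the Misiurewicz--Roth theorem on maps of constant slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Misiurewicz and Roth proved that compactifying a transitive lifting of
a piecewise monotone degree one circle map of constant slope gives an
interval map with no nondecreasing semiconjugacy to a map of constant
slope. We give a short, self-contained proof, based on a maximum
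principle for two conformal measures. It uses no entropy,
Radon--Nikodym derivatives or density points. The same principle also
yields the general nonexistence theorem from which they derived their
result.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Maps of constant slope have served as models for interval dynamics
since 1966, when Parry~\cite{Parry} found such a map in the conjugacy
class of each transitive continuous map with finitely many monotone
pieces. If transitivity is weakened to positive entropy, one still gets
a nondecreasing semiconjugacy, by a theorem of Milnor and
Thurston~\cite{MT}. Alsed\`a and Misiurewicz~\cite{AM} carried this
over to piecewise continuous maps and to graph maps.

With countably many pieces a model may fail to exist. For Markov maps,
Bobok~\cite{Bobok} showed that the question is whether the transition
matrix has a summable nonnegative eigenvector. Misiurewicz and
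Roth~\cite{MR} extended this criterion beyond the Markov case and found
continuous transitive maps that violate it. They take a piecewise
monotone degree one circle map of constant slope with a transitive
lifting, and make the lifting into an interval map by adding two fixed
points at infinity. Their main theorem, \cite[Theorem~5.1]{MR}, says
that this interval map has no nondecreasing semiconjugacy to a map of
constant slope. Subsequent work~\cite{BB,MR2,Roth} has concentrated on
Markov maps, and for one Markov map of the above type the eigenvector
problem is reduced to a difference equation
in~\cite[Example~4.19]{BR}. For the general theorem we know of no proof
other than the original one.

That proof has two parts. The first identifies the only possible slope,
by constructing a second constant slope model of the circle map and
comparing entropies. The second excludes this slope by an ergodic
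argument, \cite[Theorem~4.5]{MR}, applied to an iterate that must first
be shown to be transitive. A Radon--Nikodym derivative provides an
invariant set of finite measure. Almost every point is shown to reach a
large scale infinitely often, and the density theorem and a limiting
argument then force the invariant set to fill an interval.

Here we omit the first part and replace the second by one inequality. A
semiconjugacy to a map of slope $\lambda$ gives a probability measure
$\nu$ on $\R$ that the lifting stretches by the factor $\lambda$. We
compare $\nu$ with the sum $\mu$ of its integer translates rather than
with the Lebesgue measure. Since $\mu$ is stretched by the same factor,
there is no slope to identify. Let $c$ be the largest ratio
$\nu(I)/\mu(I)$ over the monotone pieces $I$ of the $n$-th iterate. The
supremum $M$ of $\nu-c\mu$ over all intervals satisfies
$M\le2M/\lambda^n$, because an interval has only two ends. So for large
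$n$ the difference $c\mu-\nu$ is a nonnegative infinite measure that
vanishes on an interval, and transitivity forbids this.

Several ingredients come from~\cite{MR}: the passage from
semiconjugacies to measures, the summation over translates (used there
to project a measure to the circle), the topological argument in
Lemma~\ref{positive}, and the idea of playing a factor larger than $2$
against a splitting into two pieces. Estimates of the last kind are
familiar from Lasota and Yorke~\cite{LY}, and one is used for
equicontinuity in~\cite{AM}. Scaling one eigenvector until it touches
another is the classical way to prove uniqueness in the
Perron--Frobenius theorem. What we add is the choice of $\mu$ as the
reference measure, and Lemma~\ref{touch}, which makes the touching
argument work without a Markov partition. Related uniqueness theorems
for maps with finitely many pieces were obtained with transfer
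operators in~\cite{Shultz} and with measures of maximal entropy
in~\cite{AM}. Our proofs use no result from any of these papers.

Section~\ref{notation} fixes the terminology, and Section~\ref{sc}
turns a semiconjugacy into a measure. Section~\ref{nosc} contains the
maximum principle and, as a by-product, a proof
of~\cite[Theorem~4.5]{MR}. The main theorem is Theorem~\ref{main} in
Section~\ref{lift}. The examples in Section~\ref{examp} show the role
of the hypotheses.

\section{Notation and definitions}\label{notation}

Let $X$ be $[0,1]$ or $\R$. Intervals may be unbounded, degenerate or
empty, and $|J|$ is the length of $J$. As in~\cite{MR}, for a closed
countable set $P\subset X$ we write $\B(P)$ for the family of
components of $X\setminus P$ and call them \emph{$P$-basic intervals}.
Let $f$ be a map into $X$ defined at least on $X\setminus P$. The set
$P$ is \emph{$f$-admissible} if $f|_I$ is continuous and strictly
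monotone for all $I\in\B(P)$. If $P$ can be chosen so that all these
restrictions are affine with slope $\pm\lambda$, where $\lambda>0$,
then $f$ has \emph{constant slope} $\lambda$.

A \emph{nondecreasing semiconjugacy} of an interval map $g$ to an
interval map $G$ is a continuous nondecreasing surjection
$\phi:[0,1]\to[0,1]$ with $\phi\circ g=G\circ\phi$. A continuous map
$f:X\to X$ is \emph{transitive} if for all nonempty open sets $U,V$
there is $n\ge1$ with $f^n(U)\cap V\ne\emptyset$.

Let $\LL$ be the class of continuous maps $F:\R\to\R$ such that
$F(x+1)=F(x)+1$ for all $x$, and $[0,1]$ splits into finitely many
intervals on which $F$ is strictly monotone. These are the liftings of
continuous degree one circle maps with finitely many strictly monotone
pieces. Every bounded interval splits in the same way, so $\LL$ is
closed under composition. Each map in $\LL$ has an admissible set of
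the form $P_0+\Z$, with $P_0$ finite and nonempty.

We call a nonatomic Borel measure $\mu$ on $X$
\emph{$\lambda$-conformal} for $f$ if
\begin{equation}\label{conf}
\mu(f(J))=\lambda\mu(J)
\end{equation}
for every interval $J$ on which $f$ is defined, continuous and
injective. The eigenmeasures of~\cite{MR}, written there as
$T_f\mu=\lambda\mu$, have this property.

We note two consequences of~\eqref{conf} for $F\in\LL$. First, a
$\lambda$-conformal measure for $F$ is $\lambda^n$-conformal for $F^n$,
since if $F^n$ is injective on $J$, then $F$ is injective on
$J,F(J),\dots,F^{n-1}(J)$. Second, cutting an arbitrary interval $J$
into monotone pieces gives
\begin{equation}\label{sub}
\mu(F(J))\le\lambda\mu(J).
\end{equation}

\section{Semiconjugacy}\label{sc}

We need only the easy direction of the criterion
\cite[Theorem~3.3]{MR}, and we prove it in the form in which it will be
used.

\begin{lemma}\label{measure}
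Let $F\in\LL$, and let $g:[0,1]\to[0,1]$ be a continuous map whose
restriction to $(0,1)$ is conjugate to $F$. If $g$ has a nondecreasing
semiconjugacy $\phi$ to a map $G$ of constant slope $\lambda$, then $F$
has a $\lambda$-conformal probability measure.
\end{lemma}

\begin{proof}
Let $h:\R\to(0,1)$ be a homeomorphism with $h\circ F=g\circ h$, and put
$\psi=\phi\circ h$. Then $\psi$ is continuous and monotone, its image
has length $1$, and $\psi\circ F=G\circ\psi$. Its Lebesgue--Stieltjes
measure $\nu$, given on intervals by $\nu(J)=|\psi(J)|$, is a nonatomic
probability measure.

Let $F$ be injective on an interval $J$, and put $K=\psi(J)$. Both
$\psi$ and $G\circ\psi=\psi\circ F$ are monotone on $J$, so $G$ is
monotone on $K$. Let $Q$ be an admissible set as in the definition of
constant slope for $G$. The intervals $G(K\cap I)$, $I\in\B(Q)$, have
disjoint interiors and cover all but countably many points of the
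interval $G(K)=\psi(F(J))$. Hence
\[
\nu(F(J))=|G(K)|=\sum_{I\in\B(Q)}\lambda|K\cap I|=\lambda|K|
=\lambda\nu(J).\qedhere
\]
\end{proof}

\begin{remark}\label{exceptional}
In~\cite{MR} maps may be left undefined on a countable set. This causes
no difficulty. If $\psi\circ F=G\circ\psi$ holds only outside a
countable set $E$, take $K=\psi(J\setminus E)$. Then $K$ and $G(K)$
differ from $\psi(J)$ and $\psi(F(J))$ by countable sets, and the same
computation applies, with $|\cdot|$ read as the Lebesgue measure.
\end{remark}

\section{A maximum principle}\label{nosc}

The following lemma takes the place of the ergodic argument
of~\cite{MR}. It says that the ratio of two conformal measures attains
its maximum on a whole basic interval.

\begin{lemma}\label{touch}
Let $P$ be $f$-admissible, let $\lambda>2$, and let $\mu$ and $\nu$ be
$\lambda$-conformal for $f$. Assume that $\nu(X)=1$ and that, for some
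$\delta>0$, we have $\delta\le\mu(I)<\infty$ for all $I\in\B(P)$. Then
there is $c>0$ such that $c\mu-\nu$ is a nonnegative measure that
vanishes on some $P$-basic interval.
\end{lemma}

\begin{proof}
The ratios $\nu(I)/\mu(I)$, $I\in\B(P)$, are not all zero and their sum
is at most $1/\delta$. So there is a largest one, $c>0$. The signed
measure $\rho=\nu-c\mu$ takes values in $[-\infty,1]$ and has no atoms.
It satisfies $\rho(I)\le0$ for all $I\in\B(P)$, with equality at least
once. Put
\[
M=\sup\{\rho(J): J\subset X\text{ is an interval}\}\in[0,1].
\]

Any interval $J$ is the disjoint union of the countable set $J\cap P$,
some whole $P$-basic intervals, and two end pieces $J_1,J_2$, each a
possibly empty subinterval of a $P$-basic interval. Therefore
\[
\rho(J)\le\rho(J_1)+\rho(J_2)
=\frac{\rho(f(J_1))+\rho(f(J_2))}{\lambda}\le\frac{2M}{\lambda}.
\]
Thus $M\le2M/\lambda$, and so $M=0$. This means that $\nu\le c\mu$ on
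intervals, and hence on open sets. On each $P$-basic interval both
measures are finite, so the inequality extends to Borel sets by outer
regularity.
\end{proof}

The lemma immediately gives the main technical result of Misiurewicz
and Roth, \cite[Theorem~4.5]{MR}. We include it for its own sake; it is
not needed in Section~\ref{lift}. Following them, we call $f$
\emph{substantially transitive} if the forward images of any nonempty
open set cover all but countably many points of $[0,1]$.

\begin{theorem}\label{technical}
Let $f:[0,1]\setminus P\to[0,1]$ be substantially transitive, where $P$
is $f$-admissible, and let $\lambda>2$. Suppose that $f$ has an
infinite $\lambda$-conformal measure $\mu$ whose values on $P$-basic
intervals are finite and bounded away from zero. Then $f$ has no
$\lambda$-conformal probability measure.
\end{theorem}

\begin{proof}
If $\nu$ were one, Lemma~\ref{touch} would give an infinite
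$\lambda$-conformal measure $\sigma=c\mu-\nu$ and a $P$-basic interval
$I_0$ with $\sigma(I_0)=0$. By~\eqref{conf}, the image
$\bigcup_{I\in\B(P)}f(J\cap I)$ of a $\sigma$-null interval $J$ is a
countable union of $\sigma$-null intervals. By induction, so is every
$f^n(I_0)$. Substantial transitivity now gives $\sigma=0$, a
contradiction.
\end{proof}

\section{Liftings of circle maps}\label{lift}

We first record what transitivity says about conformal measures. The
topological part of the argument is standard; compare
\cite[Lemma~4.3]{MR}.

\begin{lemma}\label{positive}
If $F\in\LL$ is transitive, then a nonzero $\lambda$-conformal measure
$\sigma$ for $F$ is positive on every nondegenerate interval.
\end{lemma}

\begin{proof}
Suppose that $\sigma(J)=0$ for a nonempty open interval $J$.
By~\eqref{sub}, the dense set $W=\bigcup_{k\ge0}F^k(J)$ is
$\sigma$-null. Choose $q\ge1$ such that $F^q(J)$ meets $J$. Then
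$F^{k+q}(J)$ meets $F^k(J)$ for every $k$, so each of the sets
$\bigcup_{j\ge0}F^{r+jq}(J)$, $0\le r<q$, is an interval. Being a dense
union of $q$ intervals, $W$ has a finite complement. As $\sigma$ has no
atoms, $\sigma=0$.
\end{proof}

We are ready for the main theorem, \cite[Theorem~5.1]{MR}.

\begin{theorem}\label{main}
Let $F\in\LL$ be transitive, and let $g:[0,1]\to[0,1]$ be a continuous
map whose restriction to $(0,1)$ is conjugate to $F$. Then $g$ has no
nondecreasing semiconjugacy to an interval map of constant slope.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{measure}, $F$ has a $\lambda$-conformal
probability measure $\nu$ for some $\lambda>0$. Define
\[
\mu(A)=\sum_{k\in\Z}\nu(A+k).
\]
This measure is nonatomic, is invariant under integer translations, and
gives mass $1$ to every interval of length $1$. It is
$\lambda$-conformal, because $F$ commutes with integer translations. By
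Lemma~\ref{positive}, it is positive on nondegenerate intervals.

We claim that $\lambda>1$. If $F$ were increasing, it would map
$[0,\infty)$ or $(-\infty,0]$ into itself, contrary to transitivity. So
there are $0\le a<b\le1$ with $F(b)<F(a)$. The image of $[a,a+1]$
contains $F(b)$ and $F(a)+1$, and~\eqref{sub} gives
\[
\lambda\ge\mu\big([F(b),F(a)+1]\big)=\mu\big([F(b),F(a)]\big)+1>1.
\]

Fix $n$ with $\lambda^n>2$ and an $F^n$-admissible set $P=P_0+\Z$, with
$P_0$ finite and nonempty. On $P$-basic intervals $\mu$ takes finitely
many values, all in $(0,1]$. Lemma~\ref{touch}, applied to $F^n$ and
$\lambda^n$, gives $c>0$ such that $\sigma=c\mu-\nu$ is a nonnegative
measure vanishing on a nondegenerate interval. But $\sigma$ is
infinite, and it is $\lambda$-conformal for $F$ itself, since $\mu$ and
$\nu$ are. This contradicts Lemma~\ref{positive}.
\end{proof}

\begin{remark}\label{strength}
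In \cite[Theorem~5.1]{MR} the circle map is continuous, of degree one,
with finitely many monotone pieces and constant slope larger than $1$.
Its pieces are then strictly monotone, so its liftings belong to $\LL$,
and Theorem~\ref{main} contains that statement in full. We did not use
the constant slope of the circle map. This shortens the proof but adds
little generality, since transitive piecewise monotone circle maps of
positive entropy are conjugate to maps of constant slope~\cite{AM}.
\end{remark}

\section{Examples}\label{examp}

Maps to which Theorem~\ref{main} applies are constructed in
\cite[Section~6]{MR}. For $s\ge2+\sqrt5$, let $F_s\in\LL$ satisfy
$F_s(0)=-1$ and have derivative $s$ on $(0,\frac{s+1}{2s})$ and $-s$ on
$(\frac{s+1}{2s},1)$. It is shown there that all these maps are
transitive and that uncountably many of them are not Markov. We add two
examples that mark the limits of the argument.

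Transitivity cannot be omitted from Theorem~\ref{main}. Let $F\in\LL$
be the map whose graph over $[0,1]$ is the broken line through $(0,0)$,
$(\frac13,1)$, $(\frac23,0)$ and $(1,1)$. Every interval $[k,k+1]$,
$k\in\Z$, is invariant. Collapsing each of the half-lines $(-\infty,0]$
and $[1,\infty)$ to a point therefore semiconjugates $F$ to
$F|_{[0,1]}$, which has constant slope $3$. Here $\nu$ and $\mu$ are
the Lebesgue measures on $[0,1]$ and on $\R$, and $\mu-\nu$ is an
infinite conformal measure that does vanish on an interval.

Lemma~\ref{touch} is false for $\lambda=2$, which is why we passed to
an iterate. Take $f(x)=1-|2x-1|$ on $\R$ and $P=\frac12+\Z$. The same
two Lebesgue measures $\nu$ and $\mu$ are $2$-conformal for $f$. The
only positive ratio $\nu(I)/\mu(I)$ with $I\in\B(P)$ is $\frac12$, but
$\frac12\mu-\nu$ is negative on $[0,1]$.

\end{document}
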